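\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\LL}{\mathsf{L}}

\begin{document}

\title{Short proofs on entangled linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E05, Secondary 03E17, 03E50, 03E15, 06A05}
\keywords{entangled sets, entangled linear orders, diagonalization, free Suslin trees}

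\begin{abstract}
Carroy, Levine and Notaro proved that, under $\mathsf{CH}$ or just $\cov(\mathcal{B})=2^{\aleph_0}$, for each $n>1$ some set of reals is $(2^{\aleph_0},n)$-entangled without being $(2^{\aleph_0},n+1)$-entangled. We give a short proof: take the coordinates of suitably generic points of the hyperplane $x_0+\dots+x_n=0$. The proof also works for measure in place of category. We then give short proofs of the other three main theorems of their paper, each under its original hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Baumgartner \cite{Bau73} showed that Cantor's characterization of the rationals can have an analogue one cardinal higher: it is consistent that any two $\aleph_1$-dense sets of reals are isomorphic. Entangled sets, which go back to Abraham and Shelah \cite{AS81}, are strong obstructions to this statement. Roughly, an uncountable linear order is \emph{$n$-entangled} if every uncountable family of disjoint $n$-tuples exhibits every pattern of coordinatewise inequalities, and \emph{entangled} if this is so for all $n$ (see Definition~\ref{def:ent}). Entangled sets of reals exist under $\mathsf{CH}$ \cite{BS85,Tod85}.

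This article gives simpler proofs of the following four theorems of Carroy, Levine and Notaro \cite{CLN25}. The first is our main concern. For the first two we also prove the stronger forms found in \cite{CLN25}, where $\mathsf{CH}$ is weakened to a hypothesis on a cardinal characteristic (Theorems~\ref{thm:1s} and~\ref{thm:2s}).

\begin{maintheorem}\label{thm:1}
Under $\mathsf{CH}$, for each $n>1$ some set of reals is $n$-entangled and fails to be $(n+1)$-entangled.
\end{maintheorem}

\begin{maintheorem}\label{thm:2}
Under $\mathsf{CH}$, some entangled set of reals is homeomorphic to a set of reals that is not $2$-entangled.
\end{maintheorem}

\begin{maintheorem}\label{thm:3}
If every real is constructible, then some $\Pi^1_1$ set of reals is entangled.
\end{maintheorem}

\begin{maintheorem}\label{thm:4}
Under $\diamondsuit$, some non-separable linear order is $2$-entangled.
\end{maintheorem}

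The proof of Theorem~\ref{thm:1} in \cite{CLN25} builds a family of $(n+1)$-tuples in which no member is coordinatewise below another. Each new tuple must then fit between bounds set by the earlier ones. Most of the work goes into showing that this leaves room to diagonalize, using a specially constructed countable family and a category argument. We instead take all the tuples from the hyperplane
\[
x_0+\dots+x_n=0 .
\]
No point of it is coordinatewise below another, so there is nothing to maintain during the recursion. On the other hand, any $n$ of the coordinates vary freely, and this is all that the diagonalization needs. The whole proof consists of Proposition~\ref{prop:crit} and Lemmas~\ref{lem:exist} and~\ref{lem:plane}.

Inamdar and Rinot \cite{IR} have given another proof. As an application of general results on anti-Ramsey colourings of trees, they derive the conclusion of Theorem~\ref{thm:1} from a strongly Luzin set. The hyperplane gives this application in one paragraph (Proposition~\ref{prop:luzin}); we do not reprove their general results.

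Several of our tools are not new. Proposition~\ref{prop:crit} is a version, for blocks of reals, of Todor\v{c}evi\'{c}'s criterion \cite[\S1]{Tod85}. Its proof is the familiar induction on sections of a closed set; the closest forms we know are \cite[Lemma 3.4]{Kun08} and the argument in \cite[\S4]{CLN25}. Stated for blocks, it needs no extension theorem for continuous functions, and it serves for Theorems~\ref{thm:1}--\ref{thm:3} at once. For Theorem~\ref{thm:2} we use the same involution as \cite{CLN25}. For Theorem~\ref{thm:3} we keep their idea of coding levels of $\LL$, but use a classical coding by complete theories. For Theorem~\ref{thm:4} we order a free Suslin tree lexicographically, combining a construction of Jensen \cite{DJ74} with ideas of Krueger \cite{Kru20}.

Section~\ref{sec:prel} contains the criterion. Sections~\ref{sec:1}--\ref{sec:4} treat the four theorems in order and are independent of one another.

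\subsection*{Notation}
We write $\cont$ for $2^{\aleph_0}$ and $s\cat x$ for concatenation. Two tuples are \emph{disjoint} when they share no entry. For $C\subseteq\R^k\times\R^m$ and $s\in\R^k$, the \emph{section} $C_s$ is $\{x\in\R^m\mid s\cat x\in C\}$. We identify ${}^\omega2$ with the middle-thirds Cantor set by $x\mapsto\sum_i 2x(i)3^{-i-1}$. This is a recursive homeomorphism carrying the lexicographic order to the usual one.

\section{Preliminaries}\label{sec:prel}

A \emph{type} is a function $t\colon I\to2$, where $I\subseteq\omega$ is finite. For tuples $x,y$ from a linear order, we write $x<_ty$ if, for all $i\in I$,
\[
x_i<y_i\ \text{ when } t_i=0,\qquad x_i>y_i\ \text{ when } t_i=1 .
\]
A set of tuples \emph{realizes} $t$ if it has members $x<_ty$, and \emph{avoids} $t$ otherwise. Realizing $t$ is the same as realizing $1-t$. The relation $<_t$ is transitive. On $\R^m$ it is also open, so a set and its closure realize the same types.

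\begin{definition}[\cite{AS81,Tod85}]\label{def:ent}
A linear order of size at least $\kappa$ is \emph{$(\kappa,n)$-entangled} if each family of $\kappa$ pairwise disjoint 1-1 $n$-tuples from it realizes all $t\in{}^n2$. It is \emph{$\kappa$-entangled} if this holds for all $n>0$. We omit $\kappa$ when it is $\aleph_1$.
\end{definition}

Call $S\subseteq\R^m$ \emph{$n$-small} if it avoids some type $t\colon I\to 2$ with $I\subseteq m$ and $1\le|I|\le n$.

\begin{proposition}\label{prop:crit}
Let $\kappa$ be a cardinal of uncountable cofinality, and let $\langle r_\alpha\mid\alpha<\kappa\rangle$ be a sequence of pairwise disjoint 1-1 tuples in $\R^m$. Write $E_\alpha=\bigcup_{\beta<\alpha}\mathrm{ran}(r_\beta)$. Suppose that
\begin{itemize}
\item[$(*)_n$] for each $k<\omega$ and each closed $C\subseteq\R^k\times\R^m$ there is $\delta<\kappa$ such that, for $\delta\le\alpha<\kappa$ and $s\in(E_\alpha)^k$, if $C_s$ is $n$-small then $r_\alpha\notin C_s$.
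\end{itemize}
Then $E_\kappa$ is $(\kappa,n)$-entangled.
\end{proposition}

\begin{proof}
We show by induction on $l$, for $1\le l\le n$, that $E_\kappa$ is $(\kappa,l)$-entangled. Let $F$ be a family of $\kappa$ pairwise disjoint 1-1 $l$-tuples from $E_\kappa$, and let $t\in{}^l2$. For $e\in F$, let $\alpha_e$ be the largest $\alpha$ such that $r_\alpha$ shares an entry with $e$. After shrinking $F$ and permuting coordinates, there are fixed $k<l$ and $I\subseteq m$ such that each $e\in F$ has the form
\[
e=s_e\cat(r_{\alpha_e}\res I),\qquad s_e\in(E_{\alpha_e})^k .
\]
Split $t$ accordingly into $u\in{}^k2$ and $v\in{}^I2$. Let $C$ be the closure of $G=\{s_e\cat r_{\alpha_e}\mid e\in F\}$, and take $\delta$ as in $(*)_n$.

By disjointness, fewer than $\kappa$ members of $F$ have $\alpha_e<\delta$. For every other $e$, the section $C_{s_e}$ contains $r_{\alpha_e}$, so it is not $n$-small, and so it realizes $v$. Choose $x_e,y_e\in C_{s_e}$ and $q_e\in\mathbb{Q}^I$ with
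\[
x_e<_vq_e<_vy_e .
\]
Since $\cf(\kappa)>\omega$, the value of $q_e$ is the same for $\kappa$ many $e$. Among these there are $e,e'$ with $s_e<_us_{e'}$, by the induction hypothesis if $k>0$ and vacuously if $k=0$. Also $x_e<_vy_{e'}$. Thus the points $s_e\cat x_e$ and $s_{e'}\cat y_{e'}$ of $C$ are related by $<_u$ in the first factor and by $<_v$ in the second. These are open conditions, so two points of $G$ satisfy them too. The corresponding members of $F$ realize $t$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $n\ge2$, and suppose that $X\subseteq\R^m$ cannot be covered by fewer than $\cont$ many $n$-small sets. Then some sequence $\langle r_\alpha\mid\alpha<\cont\rangle$ of pairwise disjoint 1-1 members of $X$ satisfies $(*)_n$.
\end{lemma}

\begin{proof}
List the closed subsets of all the spaces $\R^k\times\R^m$ as $\langle C^\delta\mid\delta<\cont\rangle$. Recursively choose $r_\alpha\in X$ outside
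\begin{itemize}
\item the sets $\{x\mid x_i=x_j\}$, for $i<j<m$;
\item the sets $\{x\mid x_i=a\}$, for $i<m$ and $a\in E_\alpha$;
\item those sections $(C^\delta)_s$, for $\delta\le\alpha$ and $s$ a tuple from $E_\alpha$, that are $n$-small.
\end{itemize}
This is possible because there are fewer than $\cont$ of these sets and all are $n$-small: the first kind avoids the nonconstant types on $\{i,j\}$, and the second avoids the types on $\{i\}$.
\end{proof}

\section{Separating the levels of entangledness}\label{sec:1}

Let $\cov(\mathcal{B})$ and $\cov(\mathcal{N})$ be the least number of meager sets, respectively null sets, needed to cover $\R^n$. Neither depends on $n\ge1$. Both equal $\cont$ under $\mathsf{CH}$, so the next theorem implies Theorem~\ref{thm:1}. Its first alternative is \cite[Theorem 3.1]{CLN25}.

\begin{theorem}\label{thm:1s}
Suppose that $\cov(\mathcal{B})=\cont$ or $\cov(\mathcal{N})=\cont$, and let $n>1$. Then some set of reals is $(\cont,n)$-entangled and fails to be $(\cont,n+1)$-entangled.
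\end{theorem}

Let $H=\{x\in\R^{n+1}\mid x_0+\dots+x_n=0\}$, with the topology and measure it has as a copy of $\R^n$.

\begin{lemma}\label{lem:plane}
Every $n$-small subset of $H$ is nowhere dense and null in $H$.
\end{lemma}

\begin{proof}
Let $S\subseteq H$ avoid $t\colon I\to2$, where $1\le|I|\le n$. We may assume that $S$ is closed. Some coordinate lies outside $I$, so there is $w\in H$ with $w_i=(-1)^{t_i}$ for all $i\in I$. Then $x<_tx+\lambda w$ for all $x$ and all $\lambda>0$, so each line parallel to $w$ meets $S$ at most once. Hence $S$ has empty interior in $H$, and it is null by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1s}]
By Lemma~\ref{lem:plane}, $H$ cannot be covered by fewer than $\cont$ many $n$-small sets. Take $\langle r_\alpha\mid\alpha<\cont\rangle$ in $H$ as in Lemma~\ref{lem:exist}. By Proposition~\ref{prop:crit}, the set of all their entries is $(\cont,n)$-entangled. It is not $(\cont,n+1)$-entangled: the $r_\alpha$ all have the same sum, so they avoid $\langle0,\dots,0\rangle\in{}^{n+1}2$.
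\end{proof}

\begin{remark}\label{rem:kappa}
If $\kappa\le\cont$ is a cardinal with $\cf(\kappa)=\cf(\cont)$, then $\cont$ has a cofinal subset of order type $\kappa$, and the subsequence along it still satisfies $(*)_n$. So $\cont$ may be replaced by $\kappa$ in the conclusion, as in \cite[Remark 3.3]{CLN25}.

In the random model, $\cov(\mathcal{B})<\cov(\mathcal{N})=\cont$. The conclusion therefore does not imply $\cov(\mathcal{B})=\cont$ (compare \cite[Question 3.4]{CLN25}).
\end{remark}

The same hyperplane works with a strongly Luzin set. An uncountable $\Lambda\subseteq\R$ is \emph{strongly Luzin} if, for each $d>0$, every uncountable family of pairwise disjoint 1-1 $d$-tuples from $\Lambda$ is somewhere dense in $\R^d$.

\begin{proposition}[\cite{IR}]\label{prop:luzin}
If there is a strongly Luzin set, then the conclusion of Theorem~\ref{thm:1} holds.
\end{proposition}

\begin{proof}
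Take pairwise disjoint 1-1 $n$-tuples $a_\alpha$, $\alpha<\omega_1$, from such a set, and extend $a_\alpha$ to $r_\alpha\in H$. A repeated entry in $r_\alpha$, or an entry shared by $r_\alpha$ and $r_\beta$, puts $a_\alpha$, or $a_\alpha\cat a_\beta$, in one of finitely many hyperplanes. So a maximal disjoint family of such sets $\{\alpha\}$ and $\{\alpha,\beta\}$ is countable. Deleting its union, we may assume that the $r_\alpha$ are 1-1 and pairwise disjoint. As before, the set $E$ of their entries is not $(n+1)$-entangled.

Suppose that an uncountable family $F$ of pairwise disjoint 1-1 $n$-tuples from $E$ avoids some $t\in{}^n2$. The argument of Lemma~\ref{lem:plane} shows that $F$ is nowhere dense in $\R^n$. Shrink $F$ so that no $r_\alpha$ meets two of its members. Shrink it again so that, for one linear map $p\colon\R^{nk}\to\R^n$, each $e\in F$ equals $p(a_{\alpha_1}\cat\cdots\cat a_{\alpha_k})$, where $r_{\alpha_1},\dots,r_{\alpha_k}$ are the tuples meeting $e$ and $p$ selects the relevant entries of these tuples. Any $n$ coordinates are linearly independent on $H$, so $p$ is onto and hence open. Then $p^{-1}[F]$ is nowhere dense, yet it contains uncountably many pairwise disjoint 1-1 tuples from the strongly Luzin set, a contradiction.
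\end{proof}

\section{Homeomorphisms do not preserve entangledness}\label{sec:2}

For distinct $x,y\in{}^\omega2$, write $\Delta(x,y)$ for the first place where they differ. A subset of ${}^\omega2$ is \emph{monochromatic} if $\Delta$ has constant parity on it, and $\mathfrak{hm}$ is the least number of monochromatic sets needed to cover ${}^\omega2$ \cite{GKKS02}. Such sets are nowhere dense, so $\mathsf{CH}$ gives $\mathfrak{hm}=\cont$. A set of reals is \emph{$\cont$-crowded} if each of its nonempty relatively open subsets has size $\cont$. The following contains both Theorem~\ref{thm:2} and \cite[Theorem 4.1]{CLN25}.

\begin{theorem}\label{thm:2s}
If $\mathfrak{hm}=\cont$, then some $\cont$-crowded, $\cont$-entangled set $A\subseteq\R$ has an autohomeomorphism without fixed points, and is homeomorphic to a set $B\subseteq\R$ that is not $(\cont,2)$-entangled.
\end{theorem}

\begin{proof}
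Let $h\colon{}^\omega2\to{}^\omega2$ flip the digits in the even places. This is a continuous involution without fixed points. It preserves the order of $x$ and $y$ when $\Delta(x,y)$ is odd, and reverses it when $\Delta(x,y)$ is even. Hence every $2$-small subset of the graph of $h$ has monochromatic domain, and Lemma~\ref{lem:exist} applies to this graph with $n=2$. The resulting sequence satisfies $(*)_n$ for all $n$, because an $n$-small subset of $\R^2$ is $2$-small. By Proposition~\ref{prop:crit}, its set of entries $E$ is $\cont$-entangled. Clearly $h[E]=E$.

Let $A$ be the set of points of $E$ all of whose neighbourhoods contain $\cont$ points of $E$. Then $h[A]=A$. The set $E\setminus A$ is a countable union of sets of size less than $\cont$, so it has size less than $\cont$. Thus $A$ is $\cont$-crowded and $\cont$-entangled.

Finally, $h$ maps $A_0=A\cap[0,1/3]$ onto $A\setminus A_0$. So $A$ is the topological sum of two copies of $A_0$, as is $B=A_0\cup(A_0+1)$. The $\cont$ disjoint pairs $(x,x+1)$, for $x\in A_0$, avoid $\langle0,1\rangle$.
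\end{proof}

Passing to a subsequence as in Remark~\ref{rem:kappa} again allows any $\kappa\le\cont$ with $\cf(\kappa)=\cf(\cont)$ in the conclusion.

\section{A coanalytic entangled set}\label{sec:3}

Let $\mathsf{ZF}^-$ be $\mathsf{ZF}$ with Collection and without Power Set. In this section ``definable'' means definable without parameters. Call $\alpha$ \emph{good} if $\LL_\alpha\vDash\mathsf{ZF}^-$ and each element of $\LL_\alpha$ is definable in $\LL_\alpha$. Let $\tau_\alpha\in{}^\omega2$ code the theory of $\LL_\alpha$, under a fixed recursive numbering of sentences. Theorem~\ref{thm:3} follows from the next statement.

\begin{theorem}
The set $E=\{\tau_\alpha\mid\alpha\text{ is good}\}$ is $\Pi^1_1$. If $\R\subseteq\LL$, then $E$ is entangled.
\end{theorem}

\begin{proof}
Let $\tau$ be a complete consistent theory extending $\mathsf{ZF}^-+\mathsf{V}=\LL$. In any model of $\tau$, the canonical well-ordering gives definable Skolem functions, so the definable elements form an elementary submodel $M_\tau$. Representing its elements by their definitions gives a copy of $M_\tau$ uniformly arithmetical in $\tau$. If $M_\tau$ is well-founded, then it collapses to $\LL_\alpha$ for a good $\alpha$, and $\tau=\tau_\alpha$. Conversely, $M_{\tau_\alpha}\cong\LL_\alpha$ for good $\alpha$. So membership in $E$ is an arithmetical condition together with the well-foundedness of $M_\tau$, and $E$ is $\Pi^1_1$.

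Now assume $\R\subseteq\LL$. Then $\omega_1^{\LL}=\omega_1$, and $\LL_{\omega_1}$ contains all reals and satisfies $\mathsf{ZF}^-+{}$``all sets are countable''.

\begin{claim}
The good ordinals form an unbounded subset of $\omega_1$.
\end{claim}
\begin{proof}
They are clearly countable. The definable elements of $\LL_{\omega_1}$ form an elementary submodel, which is transitive since all sets are countable in $\LL_{\omega_1}$. It therefore equals $\LL_\alpha$ for a good $\alpha$. If the supremum of the good ordinals were countable, it would be definable in $\LL_{\omega_1}$ and hence less than $\alpha$, which is absurd.
\end{proof}

For good $\beta<\alpha$ we have $\tau_\beta\in\LL_\alpha$, since $\LL_\beta\in\LL_\alpha$. However, $\tau_\alpha\notin\LL_\alpha$: otherwise it would be definable in $\LL_\alpha$, against Tarski's theorem on truth. In particular, the $\tau_\alpha$ are distinct.

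List the members of $E$ in increasing order of $\alpha$. We check $(*)_n$ for every $n$, with $m=1$ and $\kappa=\omega_1$. An $n$-small subset of $\R$ has at most one point. Given a closed $C\subseteq\R^k\times\R$, let $c\in{}^\omega2$ code the set of open rational boxes disjoint from $C$. Take any good $\alpha$ so large that $c\in\LL_\alpha$, and any $k$-tuple $s$ of earlier members of $E$. By compactness, $C_s$ misses a closed rational interval $J$ exactly when finitely many of these boxes cover $\{s\}\times J$. So if $C_s=\{\tau_\alpha\}$, then $\tau_\alpha$ is arithmetical in $c$ and $s$, and belongs to $\LL_\alpha$. This is impossible, so $(*)_n$ holds and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{A $2$-entangled Suslin line}\label{sec:4}

By a \emph{tree} we mean here a nonempty set $T\subseteq{}^{<\omega_1}\mathbb{Z}$ that is closed under initial segments and has countable levels $T_\alpha=T\cap{}^\alpha\mathbb{Z}$. We also require that each $x\in T$ has extensions on all higher levels, and that $x\cat j\in T$ for all $j\in\mathbb{Z}$. A \emph{level tuple} is a nonempty finite 1-1 tuple of nodes from a single level. Extension of tuples is coordinatewise.

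The next lemma is a form of Jensen's construction of a free Suslin tree (see \cite{DJ74}). We include the proof.

\begin{lemma}\label{lem:free}
Under $\diamondsuit$ there is a tree with the following property. For each uncountable set $P$ of level tuples extending a single level tuple $a$, there is a level tuple $u$ such that every level tuple extending $u$ is extended by a member of $P$.
\end{lemma}

\begin{proof}
By $\mathsf{CH}$, the set $Z$ of finite tuples from ${}^{<\omega_1}\mathbb{Z}$ is the union of a continuous increasing $\omega_1$-chain of countable sets $Z_\alpha$. By $\diamondsuit$, there are $D_\alpha\subseteq Z_\alpha$ such that each $D\subseteq Z$ satisfies $D\cap Z_\alpha=D_\alpha$ for stationarily many $\alpha$.

Only the limit levels of $T$ have to be chosen. For limit $\alpha$, let $T_\alpha$ consist of the unions of countably many cofinal branches that cover $T_{<\alpha}$ and satisfy:
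\begin{itemize}
\item[$(\dagger)$] each finite 1-1 tuple of these branches passes through a level tuple that either lies in $D_\alpha$, or is extended by no level tuple of $T_{<\alpha}$ lying in $D_\alpha$.
\end{itemize}
Such branches are built in $\omega$ steps, keeping finitely many of them approximated by distinct nodes of one level. There are countably many tasks, of three kinds. The first is to raise the level above a given $\beta<\alpha$. The second is to start a branch through a given node: lift it and the current nodes to a common level, and take distinct immediate successors. The third is to secure $(\dagger)$ for a given tuple of started branches: if their current nodes extend to a level tuple of $T_{<\alpha}$ in $D_\alpha$, move to it and lift the other nodes to its level.

Suppose that the property fails for $P$ and a tuple $a$ of length $k$. Let $D$ be the set of level $k$-tuples extended by no member of $P$. Then each level $k$-tuple has an extension in $D$. Intersecting with a club, find a limit $\alpha$ above the level of $a$ such that $D_\alpha=D\cap(T_{<\alpha})^k$ and each level $k$-tuple of $T_{<\alpha}$ has an extension in $D_\alpha$. By $(\dagger)$, each level $k$-tuple of $T_\alpha$ extends a member of $D$. A member of $P$ on level $\alpha$ or higher would restrict to a level tuple of $T_\alpha$, since it extends $a$, and would therefore extend a member of $D$. So $P\subseteq(T_{<\alpha})^k$ is countable, a contradiction.
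\end{proof}

The case distinction below is modelled on \cite[Proposition 3.8]{Kru20}.

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Take $T$ as in Lemma~\ref{lem:free}. Put $x\prec y$ if $x\subsetneq y$, or if $x(\xi)<y(\xi)$ at the first place $\xi$ where they differ. Whenever $x\prec y$, there is $j$ such that all extensions of $x\cat j$ lie strictly between $x$ and $y$. Indeed, if $x\subsetneq y$ we take $j<y(\mathrm{dom}(x))$, and otherwise any $j$ will do.

The order is not separable. Given a countable set, take $x$ higher than all its members. The open interval from $x$ to $x\cat0$ is nonempty and consists of extensions of $x$, so it misses that set.

Now let $F$ be an uncountable family of pairwise disjoint 1-1 pairs. After shrinking $F$ and possibly swapping coordinates, we have $x\prec y$ for all $(x,y)\in F$. It suffices to realize $\langle0,0\rangle$ and $\langle0,1\rangle$. The \emph{stem} of a pair is the longest common initial segment of its entries.

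Suppose first that uncountably many pairs have the same stem $w$. At most one of them contains $w$, so uncountably many extend one fixed pair $(w\cat i,w\cat j)$ with $i\ne j$. Truncate each of these to the level of its shorter entry. By disjointness these levels are unbounded, so we obtain an uncountable set $P$ of level pairs. Let $(u,v)$ be given for $P$ by Lemma~\ref{lem:free}. Then $F$ has members extending
\[
(u\cat0,\ v\cat0),\qquad(u\cat1,\ v\cat1),\qquad(u\cat1,\ v\cat(-1)).
\]
The first and second realize $\langle0,0\rangle$, and the first and third realize $\langle0,1\rangle$.

Otherwise there are uncountably many stems. Lemma~\ref{lem:free}, applied to $1$-tuples, gives a node $u$ each of whose extensions is extended by a stem. Two pairs whose stems extend $u\cat0$ and $u\cat1$ realize $\langle0,0\rangle$. Next take $(x,y)\in F$ whose stem extends $u$, and take $j$ as in the first paragraph. Since $x\cat j$ extends $u$, some $(x',y')\in F$ has a stem extending $x\cat j$. Then $x\prec x'\prec y'\prec y$, which realizes $\langle0,1\rangle$.
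\end{proof}

\end{document}
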